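\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Mow's conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Perfect sequences longer than the square of the alphabet size]{Perfect polyphase sequences longer than the square of the alphabet size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Zadoff constructed perfect sequences of length $h^2$ over the $h$-th roots of unity in 1962. Mow's conjecture asserts that the length of such a sequence always divides $h^2$, and in particular that no longer sequence exists. We disprove both statements, by constructing perfect sequences of length $\frac{496}{289}h^2$ for infinitely many $h$. The divisibility statement fails already at length $432$. In the other direction, we prove the conjecture for all squarefree lengths, and we classify the perfect sequences whose length is a product of two distinct primes.
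\end{abstract}

\maketitle

\section{Introduction}

Write $\zeta_m=e^{2\pi i/m}$, $\mu_m=\langle\zeta_m\rangle$ and $\Z_m=\Z/m\Z$. A function $f\colon\Z_n\to\mu_h$ is a \emph{perfect sequence} of length $n$ over $\mu_h$ if
\[
\sum_{x\in\Z_n}f(x)\overline{f(x+t)}=0\qquad\text{for all }t\neq0 .
\]
Equivalently, $f$ is the first row of a circulant Butson Hadamard matrix $\mathrm{BH}(\Z_n,h)$. The basic problem is to decide which pairs $(n,h)$ occur. The expected answer is due to Mow \cite{Mow}. We state it as in Do Duc \cite[Conjecture 3.1]{DD}.

\begin{conj}
A perfect sequence of length $n$ over $\mu_h$ exists if and only if $n\mid h^2$ and, when $n\equiv2\pmod 4$, also $4\mid h$.
\end{conj}

The case $h=2$ is the circulant Hadamard conjecture. The name ``Mow's conjecture'' is also commonly given to the weaker assertion
\begin{equation}\label{weak}
n\le h^2 ,
\end{equation}
which is stated as open in the 2026 papers \cite{AOP,Arrays}.

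\subsection*{Previous results}
The conditions in the conjecture are sufficient. This follows from the constructions of Frank--Zadoff, Chu and Milewski \cite{FZ,Chu,Mil}, which Mow unified; see also \cite{DS}. To our knowledge, every previously known example has $n\mid h^2$. Thus the largest known value of $n/h^2$ was $1$, apart from the degenerate restriction that $h$ be chosen minimal.

Do Duc and Schmidt \cite{DS} proved the conjecture when $n$ is a prime power. Do Duc \cite[Theorem 3.2]{DD} proved \eqref{weak} under non-Wieferich conditions on the primes dividing $n$, using Schmidt's field descent \cite{Sch}. The paper \cite{AOP} obtains \eqref{weak} for certain algebraic families. Perfect sequences over arbitrary $\mu_h$ have been classified for prime length $p$ by Leung, Chue and Zhao \cite{LCZ}, and for length $p^2$ by Leung, Schmidt and Zhao \cite{LSZ}.

\subsection*{New results}
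Our main theorem disproves even the weak form \eqref{weak}.

\begin{theorem}\label{A}
Let
\[
h=2\cdot3\cdot5\cdot7\cdot13\cdot17^2\cdot31,\qquad
n=2^6\cdot31^3\cdot(3\cdot5\cdot7\cdot13\cdot17)^2=\frac{496}{289}\,h^2 .
\]
There is a perfect sequence of length $n$ over $\mu_h$. More generally, for every positive integer $r$ coprime to $h$ there is one of length $\frac{496}{289}(hr)^2$ over $\mu_{hr}$.
\end{theorem}

The divisibility $n\mid h^2$ has much smaller counterexamples.

\begin{theorem}\label{B}
Let $q$ be an odd prime and $h=q(q+1)^2$. There is a perfect sequence over $\mu_h$ of length $q^3(q+1)^2$. If $q\equiv1\pmod4$, there is also one of length $4q^3(q+1)^2$.
\end{theorem}

For $q=3$ this gives $(n,h)=(432,48)$. In the second family the alphabet is smaller than the conjectured minimum $2q^2(q+1)$. For example, length $18000$ is achieved with $180$ phases, where the conjecture requires at least $300$.

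Finally, no counterexample has squarefree length.

\begin{theorem}\label{C}
Let $f$ be a perfect sequence of length $n$ over $\mu_h$.
\begin{enumerate}
\item[(a)] If a prime $p$ divides $n$ exactly once, then $p\mid h$, and $4\mid h$ if $p=2$. Hence Mow's conjecture holds for all squarefree $n$.
\item[(b)] If $n=pq$ with distinct primes $p,q$, then $f(x)=f(0)f_1(x\bmod p)f_2(x\bmod q)$ for perfect sequences $f_1,f_2$ of lengths $p,q$. If moreover $n$ is odd, then $f(x)=f(0)\zeta_n^{ax^2+bx}$ for some integers $a,b$ with $\gcd(a,n)=1$.
\end{enumerate}
\end{theorem}

\subsection*{The idea}
Put $\hat f(\xi)=\sum_xf(x)\zeta_n^{-x\xi}$. Then $f$ is perfect if and only if $|\hat f(\xi)|^2=n$ for all $\xi$. In his work on Cohn's problem, Kurlberg \cite{K} treats a Fourier coefficient $\alpha$ of known modulus as a Gauss sum. If a Galois automorphism $\sigma$ fixes the ideal $(\alpha)$, then $\sigma(\alpha)/\alpha$ is a unit all of whose conjugates have modulus $1$. By Kronecker's theorem it is a root of unity, and this constrains $f$.

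This argument explains the bound \eqref{weak}. Let $1<h\le n$ be powers of an odd prime $p$, let $\alpha=\hat f(1)$, and let $\sigma(\zeta_n)=\zeta_n^{1+h}$. Then $\sigma$ generates $\operatorname{Gal}(\Q(\zeta_n)/\Q(\zeta_h))$, and it fixes $(\alpha)$ because $p$ is totally ramified. The root of unity $\sigma(\alpha)/\alpha$ has relative norm $1$, so it equals $\sigma(\zeta_n^k)/\zeta_n^k$ for some $k$. Thus $\alpha\in\zeta_n^k\Q(\zeta_h)$. Hence $\alpha$ is the sum of only the $h$ terms $f(x)\zeta_n^{-x}$ with $x\equiv-k\pmod{n/h}$, and so $\sqrt n\le h$.

It also shows where to look for a counterexample. In general the inertia group at $p$ fixes the primes above $p$, but it can move the primes above another divisor $q$ of $n$. So we arrange that a factor $q$ of $|\alpha|^2$ comes from a Gauss sum of characteristic $q$ whose terms are spread along the $p$-part of $\Z_n$. In Theorem \ref{A}, a factor $31$ is spread along the $2$-part and a factor $16$ along the $17$-part. The latter costs an extra factor $17$ in $h$, which gives the ratio $31\cdot16/17^2$. The functions producing these Gauss sums have zeros, and the main work is to fit many of them together so that no zero remains. Theorem \ref{C}(b) applies the Kronecker argument directly.

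The character sums in Lemma \ref{singer} are those of the classical relative difference sets \cite{EB}. Assembling pieces with disjoint spectra is in the spirit of the building sets of Davis and Jedwab \cite{DJ}. Relative difference sets were also used, in noncyclic groups, in the recent counterexamples to the multiplier conjecture \cite{M1,M2}. None of our proofs uses a computer.

\section{Packets}

On a product $G$ of cyclic groups we take the Fourier transform in each coordinate, so that $\hat g$ is again a function on $G$. If the factors have pairwise coprime orders, then $G$ is cyclic. In that case a function $f\colon G\to\mu_h$ with $|\hat f|^2\equiv|G|$ is a perfect sequence of length $|G|$.

\begin{defn}
A \emph{packet} of \emph{weight} $w>0$ over $\mu_h$ is a nonzero function $g\colon G\to\mu_h\cup\{0\}$ such that $|\hat g|^2$ takes values in $\{0,w\}$. Its \emph{time support} is the support of $g$, and its \emph{frequency support} is the support of $\hat g$.
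\end{defn}

If $g_1,g_2$ are packets over $\mu_h$ on $G_1,G_2$, then $(g_1\otimes g_2)(x,y)=g_1(x)g_2(y)$ is a packet over $\mu_h$ on $G_1\times G_2$. Its weight, time support and frequency support are the products of those of $g_1$ and $g_2$.

\begin{lemma}\label{glue}
Let $G$ be cyclic, and let $g_1,\dots,g_k$ be packets of weight $|G|$ over $\mu_h$. Suppose that their time supports partition $G$, and that their frequency supports partition $G$. Then $g_1+\dots+g_k$ is a perfect sequence over $\mu_h$.
\end{lemma}

\begin{proof}
At each point exactly one $g_i$ is nonzero, and at each frequency exactly one $\hat g_i$ is nonzero.
\end{proof}

We use three kinds of packets on a cyclic group $\Z_N$. In each case $x_0\in\Z_N$ is arbitrary, and $g$ is zero where it is not specified.

\subsection*{Coset packets}
For $m\mid N$ and $b\in\Z_m$, put $g(x_0+\frac Nmt)=\zeta_m^{bt}$. By orthogonality of characters, $g$ is a packet of weight $m^2$. Its time support is a coset of the subgroup of order $m$, and its frequency support is $\{\xi\equiv b\bmod m\}$.

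\subsection*{Chirp packets}
For $N=q^3$ with $q$ an odd prime, put $g(x_0+qt)=\zeta_q^{t^2}$ for $t\in\Z_{q^2}$. Writing $t=t_0+qt_1$ gives
\[
|\hat g(\xi)|=\Bigl|\sum_{t_1=0}^{q-1}\zeta_q^{-t_1\xi}\Bigr|\cdot
\Bigl|\sum_{t_0=0}^{q-1}\zeta_q^{t_0^2}\zeta_{q^2}^{-t_0\xi}\Bigr| .
\]
This is $q\sqrt q$ if $q\mid\xi$, and $0$ otherwise. So $g$ is a packet of weight $q^3$ over $\mu_q$. Its time support is a coset of $q\Z_{q^3}$, and its frequency support is $\{\xi\equiv0\bmod q\}$.

\subsection*{Singer packets}
Let $Q$ be a prime power, $d\ge2$ and $\ell=(Q^d-1)/(Q-1)$. Fix a generator $\gamma$ of $\F_{Q^d}^\times$, let $\Tr$ be the trace to $\F_Q$, and put
\[
S=\{0\le t<\ell:\Tr\gamma^t\ne0\}.
\]
Then $|S|=(Q^d-Q^{d-1})/(Q-1)=Q^{d-1}$. For $d=2$ the set $S$ omits exactly one of the $\ell=Q+1$ residues.

\begin{lemma}\label{singer}
Let $m\ell\mid N$ and $b\in\Z_m$. Suppose that $c>1$ divides both $Q-1$ and $h$, and that
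\begin{equation}\label{cond}
\zeta_m^b\zeta_c^{-1}\in\mu_{h/\gcd(h,\ell)} .
\end{equation}
Then there is a packet on $\Z_N$ over $\mu_h$ of weight $m^2Q^{d-1}$, with frequency support $\{\xi\equiv b\bmod m\}$, whose time support is the preimage in $\Z_N$ of
\[
x_0+\tfrac N{m\ell}S\subseteq\Z_{N/m}.
\]
In particular, the time support does not depend on $b$ or $c$.
\end{lemma}

\begin{proof}
The element $\gamma^\ell$ generates $\F_Q^\times$. Let $\theta$ be the character of $\F_Q^\times$ with $\theta(\gamma^\ell)=\zeta_c$. Set $\theta(0)=0$ and $s(t)=\theta(\Tr\gamma^t)$, so that $s(t+\ell)=\zeta_cs(t)$. We claim that
\begin{equation}\label{flat}
\Bigl|\sum_{t=0}^{\ell-1}s(t)z^{-t}\Bigr|^2=Q^{d-1}\qquad\text{whenever }z^\ell=\zeta_c .
\end{equation}
Indeed, $z^{Q^d-1}=1$, so $\chi(\gamma)=z^{-1}$ defines a character of $\F_{Q^d}^\times$. Its restriction to $\F_Q^\times$ is $\bar\theta\ne1$. For a nontrivial additive character $\psi$ of $\F_Q$,
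\[
\sum_{x\in\F_{Q^d}^\times}\chi(x)\psi(\Tr x)
=\sum_{t=0}^{\ell-1}z^{-t}\sum_{a\in\F_Q^\times}\bar\theta(a)\psi(a\Tr\gamma^t)
=\Bigl(\sum_{a\in\F_Q^\times}\bar\theta(a)\psi(a)\Bigr)\sum_{t=0}^{\ell-1}s(t)z^{-t}.
\]
The two Gauss sums have absolute values $Q^{d/2}$ and $Q^{1/2}$, which proves \eqref{flat}.

By \eqref{cond} there is $\eta\in\mu_h$ with $\eta^\ell\zeta_c=\zeta_m^b$. Put
\[
g\bigl(x_0+\tfrac N{m\ell}t\bigr)=\eta^ts(t)\qquad(t\in\Z).
\]
Replacing $t$ by $t+\ell$ multiplies the right side by $\zeta_m^b$. So $g$ is well defined, and it has the stated time support. With $z=\eta^{-1}\zeta_{m\ell}^{\xi}$ we get
\[
\hat g(\xi)=\zeta_N^{-x_0\xi}\Bigl(\sum_{u=0}^{m-1}\zeta_m^{(b-\xi)u}\Bigr)\sum_{t=0}^{\ell-1}s(t)z^{-t}.
\]
This vanishes unless $\xi\equiv b\pmod m$. In that case $z^\ell=\zeta_c$, and \eqref{flat} gives $|\hat g(\xi)|^2=m^2Q^{d-1}$.
\end{proof}

We call the cosets of $q\Z_{q^3}$ in $\Z_{q^3}$ \emph{layers}. There are $q$ layers, and each is a union of $q$ cosets of the subgroup of order $q$. For $X\subseteq\Z_M$ we write $\widetilde X$ for its preimage in $\Z_{M^2}$.

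\section{Proof of Theorem \ref{B}}

Let $M=k(q+1)$, where $k=1$, or $k=2$ and $q\equiv1\pmod4$. Then $M\mid h$, and $G=\Z_{q^3}\times\Z_{M^2}$ is cyclic of the required order.

We apply Lemma \ref{singer} with $Q=q$, $d=2$, $N=M^2$ and $m=M$. Condition \eqref{cond} holds as soon as $\zeta_M^{b-M/c}\in\mu_{q+1}$. This can be arranged for every $b$. If $k=1$, take $c=2$. If $k=2$, take $c=2$ for even $b$ and $c=4$ for odd $b$.

Write each of the $k$ cosets of the subgroup of order $q+1$ in $\Z_M$ as $X\sqcup\{y\}$, where $X$ is a translate of $kS$. For each such coset and each layer $\Lambda$, take the following packets on $G$.
\begin{itemize}
\item For each of the $q$ cosets $K\subset\Lambda$ of the subgroup of order $q$, take a product (coset packet)$\,\otimes\,$(Singer packet) with time support $K\times\widetilde X$. Its weight is $q^2\cdot M^2q$.
\item Take one product (chirp packet)$\,\otimes\,$(coset packet) with time support $\Lambda\times\widetilde{\{y\}}$. Its weight is $q^3\cdot M^2$.
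\end{itemize}
This gives $qk(q+1)=qM$ packets of weight $|G|$ over $\mu_h$ whose time supports partition $G$.

Each has frequency support $\{\xi_1\equiv a\bmod q\}\times\{\xi_2\equiv b\bmod M\}$. We may choose $(a,b)\in\Z_q\times\Z_M$ freely, except that $a=0$ for the $qk$ packets of the second kind. Since $qk\le M$, we can use every pair $(a,b)$ exactly once. Lemma \ref{glue} finishes the proof.\qed

\begin{example}
Here is an explicit instance with $q=3$, on $\Z_{27}\times\Z_{16}\cong\Z_{432}$. Let $(s(0),\dots,s(3))=(1,1,0,1)$ and $s(y+4)=-s(y)$. Write $x=x_0+3x_1+9x_2$ with $x_i\in\{0,1,2\}$, and put $u=x_0+3x_1$. Then
\[
f(x,y)=\begin{cases}
s(y)\,\zeta_{16}^{(u+1)y}\,\zeta_3^{\lfloor(u+3)/4\rfloor x_2}&\text{if }y\not\equiv2\pmod4,\\[2pt]
\zeta_{16}^{x_0y}\,\zeta_3^{x_1^2}&\text{if }y\equiv2\pmod4
\end{cases}
\]
is perfect over $\mu_{48}$, although $432\nmid48^2$.
\end{example}

\section{Proof of Theorem \ref{A}}

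Put
\[
M=17\cdot21\cdot65=23205,\qquad G=\Z_{64}\times\Z_{31^3}\times\Z_{M^2}.
\]
The group $G$ is cyclic of order $n$, and $h=2\cdot17\cdot31\cdot M$. We describe a supply of packets of weight $n$, partition $G$ once in time and once in frequency, and then match the two partitions.

\subsection*{Step 1: packets on $\Z_{M^2}$}
Apply Lemma \ref{singer} with $N=M^2$, $m=M$, $c=3$ and the four pairs $(Q,d)$ in the table below. A translate of $\frac M\ell S$ in $\Z_M$ is called a \emph{tile} of the corresponding type. It lies in a coset of the subgroup of order $\ell$. A single point of $\Z_M$ is a tile of type $E$. A tile with $4^{3-j}$ points has \emph{level} $j$.
\[
\begin{array}{c|c|c|c|c|l}
\text{type}&(Q,d)&\ell&\text{size}&\text{level}&\text{admissible }b\in\Z_M\\\hline
A&(16,2)&17&16&1&\text{all}\\
B&(4,3)&21&16&1&b\equiv7\pmod{21}\\
C&(64,2)&65&64&0&b\equiv0\pmod{65}\\
D&(4,2)&5&4&2&b\equiv0\pmod5\\
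E&-&-&1&3&\text{all}
\end{array}
\]
We check \eqref{cond} for the admissible $b$. We have $\zeta_M^b\zeta_3^{-1}=\zeta_M^{b-7735}$. For type $A$ the condition always holds, since $M\mid h/17$. For types $B,C,D$ it holds when $b\equiv7735\pmod\ell$, and $7735=21\cdot368+7=65\cdot119$. For type $E$ we use coset packets.

Thus, for every tile $X$ of level $j$ and every $b$ admissible for $X$, there is a packet over $\mu_h$ of weight $4^{3-j}M^2$ with time support $\widetilde X$ and frequency support $\{\xi\equiv b\bmod M\}$.

\subsection*{Step 2: packets on $\Z_{64}$}
Let $H_j\le\Z_{64}$ be the subgroup of order $2^j$. Put
\[
V_j=\{\xi\equiv0\bmod2^j\}\quad(0\le j\le3),\qquad
U_j=\{\xi\equiv2^{j-1}\bmod2^j\}\quad(1\le j\le3).
\]
We call these subsets of $\Z_{64}$ the \emph{bands} of level $j$. Note that $V_0=\Z_{64}$ and $V_{j-1}=U_j\sqcup V_j$.

For each coset of $H_j$ and each band of level $j$, there is a coset packet over $\mu_2$ of weight $4^j$ with these as its time and frequency supports.

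For $j\in\{0,1\}$ we also apply Lemma \ref{singer} with $Q=31$, $d=2$, $\ell=32$, $N=64$ and $m=2^j$. For the bands $V_0,V_1$ we have $b=0$ and take $c=3$. For $U_1$ we have $b=1$ and take $c=2$. Condition \eqref{cond} holds because $\zeta_3^{-1}$ and $1$ lie in $\mu_{h/2}$.

Consequently, for $j\in\{0,1\}$, each coset of $H_{j+5}$ can be written as
\begin{equation}\label{split}
R\sqcup R',\qquad R'\text{ a coset of }H_j,
\end{equation}
where $R$ is the time support of a packet over $\mu_h$ of weight $31\cdot4^j$ whose frequency support is any prescribed band of level $j$.

\subsection*{Step 3: packets on $G$}
Let $X$ be a tile of level $j$. We form two kinds of tensor products, using a packet from Step 1 as the third factor.
\begin{itemize}
\item[(I)] For $j\in\{0,1\}$, use a Singer packet on $\Z_{64}$ and a coset packet with $m=31$ on $\Z_{31^3}$. The time support is $R\times K\times\widetilde X$, where $R$ is as in \eqref{split} and $K$ is any coset of the subgroup of order $31$. The weight is $(31\cdot4^j)\cdot31^2\cdot4^{3-j}M^2=n$.
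\item[(II)] For $0\le j\le3$, use a coset packet on $\Z_{64}$ and a chirp packet on $\Z_{31^3}$. The time support is $R'\times\Lambda\times\widetilde X$, where $R'$ is any coset of $H_j$ and $\Lambda$ is any layer. The weight is $4^j\cdot31^3\cdot4^{3-j}M^2=n$.
\end{itemize}
We call these time supports \emph{slots} of kind I and II. A slot inherits the type and level of its tile. A \emph{cell} of level $j$ is a set
\[
W\times\{\xi_2\equiv a\bmod31\}\times\{\xi_3\equiv b\bmod M\}\subseteq G,
\]
where $W$ is a band of level $j$ and $(a,b)\in\Z_{31}\times\Z_M$. A slot and a cell are \emph{compatible} if
\begin{itemize}
\item they have the same level,
\item $b$ is admissible for the type of the slot, and
\item $a=0$ if the slot is of kind II.
\end{itemize}
We have shown that a compatible slot and cell are the time and frequency supports of a packet of weight $n$ over $\mu_h$. By Lemma \ref{glue}, it suffices to partition $G$ into slots, to partition $G$ into cells, and to find a compatible bijection between the parts.

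\subsection*{Step 4: the partition into slots}
For each of the $31$ layers we partition a copy of $\Z_M\cong\Z_{17}\times\Z_{21}\times\Z_{65}$ into tiles.

First take the $21\cdot65=1365$ tiles $(\Z_{17}\setminus\{0\})\times\{y\}\times\{z\}$ of type $A$. Next fix $Y\subset\Z_{21}$ such that $\{0\}\times Y\times\{0\}$ is a tile of type $B$, and take the $65$ tiles $\{0\}\times Y\times\{z\}$. Since $|Y|=16$, what remains consists of five cosets of the subgroup of order $65$.

Over all layers there are $155$ remaining cosets. Split $151$ of them into one tile of type $C$ and one point. Split each of the other four into $13$ cosets of the subgroup of order $5$, and split each of these into one tile of type $D$ and one point.

The boxes $\Z_{64}\times\Lambda\times\widetilde X$, where $X$ is a tile chosen for the layer $\Lambda$, partition $G$. We cut each box into slots according to the level $j$ of $X$.
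\begin{itemize}
\item If $j\in\{0,1\}$, split each of the $2^{1-j}$ cosets of $H_{j+5}$ as in \eqref{split}. Then $R\times\Lambda\times\widetilde X$ is a disjoint union of $31$ slots of kind I, and $R'\times\Lambda\times\widetilde X$ is one slot of kind II.
\item If $j\in\{2,3\}$, split $\Z_{64}$ into cosets of $H_j$. This gives $2^{6-j}$ slots of kind II.
\end{itemize}
The totals are as follows.
\[
\begin{array}{c|c|r|r|r}
\text{type}&\text{level}&\text{tiles}&\text{slots of kind I}&\text{slots of kind II}\\\hline
A&1&42315&1311765&42315\\
B&1&2015&62465&2015\\
C&0&151&9362&302\\
D&2&52&0&832\\
E&3&203&0&1624
\end{array}
\]

\subsection*{Step 5: the partition into cells}
We divide the pairs $(a,b)\in\Z_{31}\times\Z_M$ into four disjoint sets $P_0,\dots,P_3$.

There are $17\cdot20=340$ values of $b$ with $65\mid b$ and $b\not\equiv7\pmod{21}$. Using only these $b$, choose $302$ pairs with $a=0$ and $9362$ pairs with $a\ne0$. This is possible because $302\le340$ and $9362\le30\cdot340$. These pairs form $P_0$.

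There are $12\cdot17\cdot20=4080$ values of $b$ with $5\mid b$, $13\nmid b$ and $b\not\equiv7\pmod{21}$. Among the corresponding pairs $(0,b)$, put $10$ in $P_2$ and another $812$ in $P_3$. All remaining pairs form $P_1$.

For each pair $(a,b)$, partition $\Z_{64}$ into bands as follows:
\[
P_0:\ V_0;\qquad P_1:\ U_1,V_1;\qquad P_2:\ U_1,U_2,V_2;\qquad P_3:\ U_1,U_2,U_3,V_3 .
\]
The resulting cells partition $G$.

\subsection*{Step 6: the matching}\

\emph{Level $0$.} The cells come from $P_0$, so they have $65\mid b$. Match the $302$ cells with $a=0$ to the $C$-slots of kind II, and the other $9362$ to the $C$-slots of kind I.

\emph{Level $2$.} There are $2\cdot10+812=832$ cells, all with $a=0$ and $5\mid b$. Match them to the $D$-slots.

\emph{Level $3$.} There are $2\cdot812=1624$ cells, all with $a=0$. Match them to the $E$-slots.

\emph{Level $1$.} The number of cells is
\begin{align*}
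2(23205-302-822)+822&=44984&&\text{with }a=0,\\
2(30\cdot23205-9362)&=1373576&&\text{with }a\ne0 .
\end{align*}
There are $1105$ values $b\equiv7\pmod{21}$, and all pairs with such $b$ lie in $P_1$. They give $2210$ cells with $a=0$ and $66300$ cells with $a\ne0$. Match $2015$ of the former to the $B$-slots of kind II, and $62465$ of the latter to the $B$-slots of kind I.

This leaves $42969$ cells with $a=0$ and $1311111$ cells with $a\neq0$. Every $b$ is admissible for type $A$. Match $42315$ of the cells with $a=0$ to the $A$-slots of kind II. Exactly
\[
654+1311111=1311765
\]
cells remain, and we match them to the $A$-slots of kind I.

This is a compatible bijection, so there is a perfect sequence of length $n$ over $\mu_h$.

Finally, let $\gcd(r,h)=1$, so that $\gcd(r,n)=1$. The Frank sequence $x+ry\mapsto\zeta_r^{xy}$ $(0\le x,y<r)$ on $\Z_{r^2}$ is a sum of $r$ coset packets, and it is perfect by Lemma \ref{glue}. Its tensor product with our sequence is perfect of length $nr^2$ over $\mu_{hr}$.\qed

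\section{Proof of Theorem \ref{C}}

Let $n=pm$ with $p\nmid m$, and regard $f$ as a function on $\Z_p\times\Z_m$. For $b\in\Z_m$ put
\[
c_{x,b}=\sum_{y\in\Z_m}f(x,y)\zeta_m^{-by},\qquad
X_b(z)=\sum_{x=0}^{p-1}c_{x,b}z^x,\qquad
Y_b(z)=\sum_{x=0}^{p-1}\overline{c_{x,b}}\,z^{p-x}.
\]
Then $X_b(\zeta_p^{-a})=\hat f(a,b)$, and $X_b(\zeta)Y_b(\zeta)=n$ for all $\zeta\in\mu_p$. Hence
\begin{equation}\label{poly}
X_b(z)Y_b(z)=n+(z^p-1)W_b(z),
\end{equation}
where $X_b,Y_b,W_b$ have coefficients in the ring of integers $\mathcal O$ of $\Q(\zeta_h,\zeta_m)$.

\subsection*{Part (a)}
Suppose that $p\nmid h$, or that $p=2$ and $4\nmid h$. Then $p$ is unramified in $\mathcal O$. So a prime $\mathfrak p$ above $p$ divides $n$ exactly once, and one of $X_b(1),Y_b(1)$ lies outside $\mathfrak p$.

The ring $(\mathcal O/\mathfrak p)[z]/(z^p-1)$ is local with maximal ideal $(z-1)$. In this ring one of $X_b,Y_b$ is therefore a unit, and by \eqref{poly} the other is zero. It follows that $c_{0,b}\overline{c_{0,b}}\in\mathfrak p$ for every $b$. But Parseval's identity gives $\sum_b|c_{0,b}|^2=m^2\notin\mathfrak p$, a contradiction.\qed

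\subsection*{Part (b)}
We first prove a congruence that holds for every $h$.

\begin{lemma}\label{local}
Let $v$ be a valuation of $\overline\Q$ with $v(p)=1$. Then $v\bigl(\hat f(a,b)/\hat f(0,b)-1\bigr)>0$ for all $a,b$.
\end{lemma}

\begin{proof}
Put $\pi=\zeta_p-1$, so that $v(\pi)=1/(p-1)$. Every coefficient of $(1+\pi t)^p-1$ has valuation at least $p/(p-1)$, which exceeds $v(n)=1$. Let $\lambda$ be a coefficient of least valuation in $X_b(1+\pi t)$, and put
\[
X^*(t)=X_b(1+\pi t)/\lambda,\qquad Y^*(t)=\lambda Y_b(1+\pi t)/n .
\]
By \eqref{poly}, all coefficients of $X^*Y^*-1$ have positive valuation. The polynomial $X^*$ is primitive, so $Y^*$ has $v$-integral coefficients by Gauss's lemma. Over the residue field we then have $X^*Y^*=1$, so $X^*$ reduces to a nonzero constant. Now compare its values at $t=0$ and at the algebraic integer $t=(\zeta_p^{-a}-1)/\pi$.
\end{proof}

Now let $m=q$ be prime. We apply the Kronecker argument of \cite{K} to
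\[
\rho=\frac{\hat f(a,b)\,\hat f(0,0)}{\hat f(a,0)\,\hat f(0,b)} .
\]
(We recall the device of cancelling valuations in an alternating product of character values from the proof of the circulant Hadamard conjecture announced by OpenAI in 2026. This attribution is from memory, and no result of that work is used.)

The four factors of $\rho$ divide $n$, so $\rho$ is a unit at all primes not above $p$ or $q$. By Lemma \ref{local}, applied to $p$ and to $q$, it is congruent to $1$ at all primes above $p$ or $q$. Thus $\rho$ is an algebraic unit. It lies in an abelian field and satisfies $\rho\bar\rho=1$, so all its conjugates have modulus $1$. Hence $\rho$ is a root of unity.

A root of unity congruent to $1$ at a prime above $p$ has $p$-power order. The same holds for $q$, so $\rho=1$. Therefore $\hat f(a,b)=\hat f(a,0)\hat f(0,b)/\hat f(0,0)$ for all $a,b$. By Fourier inversion,
\[
f(x,y)=f(0,0)f_1(x)f_2(y),\qquad f_1(x)=\frac{f(x,0)}{f(0,0)},\quad f_2(y)=\frac{f(0,y)}{f(0,0)} .
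\]
The autocorrelations of $f$ at the shifts $(t,0)$ and $(0,t)$ show that $f_1$ and $f_2$ are perfect.

A perfect sequence of odd prime length $p$ over any $\mu_h$ is a constant multiple of $\zeta_p^{ax^2+bx}$ with $p\nmid a$; see \cite{LCZ} and \cite[Result 1.1(a)]{LSZ}. The last assertion follows from this and the Chinese remainder theorem.\qed

\medskip
We do not know whether $n/h^2$ is unbounded over all perfect sequences, nor the least $h$ for which \eqref{weak} fails.

\end{document}
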